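# Spontaneous dark-matter mass generation in string theory: arbitrary initial conditions and dynamical moduli

Claude

*Autonomous unpublished manuscript*

## Abstract

Coudarchet, Heurtier and Partouche proposed that dark matter acquires its mass when a heterotic modulus condenses, as the temperature $T$ falls below the supersymmetry breaking scale $M$. Their evidence was a local analysis and a simulation with most moduli frozen. We prove that, in their four- and five-dimensional models with positive vacuum energy, the transition occurs for all expanding initial conditions outside a set of measure zero. We also show that the high-temperature phase of these toroidal models is unstable along one of the frozen moduli. We construct a four-dimensional orbifold without this instability, in which the transition occurs for an open set of initial conditions with all 54 neutral moduli dynamical. Both proofs use a monotonic function, which also bounds the relic energy fraction at all times after freeze-out.

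## 1 Introduction

In string models with spontaneously broken supersymmetry, the sources of the cosmological expansion can be computed. When the breaking is of Scherk-Schwarz type and the vacuum energy is positive and not too large, the one-loop free energy supports a radiation-like evolution with $M\propto T\propto 1/a$ [1]. This evolution is linearly stable, and simulations with frozen spectator moduli indicate that it attracts generic initial conditions [2, 3].

Coudarchet, Heurtier and Partouche turned this into a mechanism for generating the dark-matter mass [4, 5]. Near a point of moduli space with extra massless fermions, the modulus that sets their mass is stable for $T>M$ and tachyonic for $T<M$. If the attractor lies at $M/T>1$, the modulus should condense and the fermions should become non-relativistic. A field-theory version with a tree-level potential was developed in Ref. [6]. To our knowledge, the string analysis has not been taken beyond Refs. [4, 5]. There, the transition is obtained numerically from chosen initial conditions, the stability of the other moduli is left open, and the evolution after freeze-out is described only in a preliminary way.

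We address these three points, within the same approximations of one loop and homogeneous fields.

- We prove that the transition is forced for almost every expanding initial condition.
- We show that it cannot start from a stable phase in a toroidal model with one Scherk-Schwarz circle, because the Wilson line along that circle becomes tachyonic first. We then give an orbifold in which it does, and prove nonlinear stability with respect to all neutral moduli.
- We bound the relic fraction after freeze-out. The bound excludes the matter domination and the growth of $M/T$ anticipated in Ref. [4], if freeze-out occurs near the attractor and nothing else holds the modulus.

We write the equations in the form of Tseytlin and Vafa [7]. Building monotonic functions from scaling symmetries is a known method in homogeneous cosmology [8]. It does not apply directly here, because the well or bump in the potential narrows as the universe expands. The new ingredient is a correction term, constructed from the geometry of the Narain moduli space, that compensates exactly for this narrowing.

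Sec. 2 establishes the properties of the free energy and presents the orbifold. Sec. 3 contains the monotonic function and the two dynamical results. Sec. 4 treats the relic, and Sec. 5 gives our conclusions.

## 2 Thermal effective potential

We work in the string frame with $\alpha'=1$, in $d\ge4$ spacetime dimensions. The symbols $C$ and $c$ denote positive constants whose values may change from line to line.

### 2.1 Heterotic models and free energy

Euclidean time has radius $R_0$ and the Scherk-Schwarz direction $X^9$ has radius $R_9$. Both are large, and we set
$$T=\frac1{2\pi R_0},\qquad M=\frac1{2\pi R_9},\qquad u=e^z=\frac MT .$$
The light states form Kaluza-Klein towers of boson-fermion pairs, with $(d+1)$-dimensional masses $m_i$. A tower has type $\epsilon_i=0$ if its bosons have integer momenta along $X^9$ and its fermions half-integer momenta. It has type $\epsilon_i=1$ in the opposite case.

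Up to terms exponentially small in $R_0$ and $R_9$, the free energy density computed in Refs. [3, 4] is
$$\mathcal F=-\frac{R_9}{(2\pi)^d}\sum_i\int_0^\infty\! d\ell\,\ell^{\frac{d-1}2}e^{-\pi m_i^2/\ell}\Big[\Theta_{\rm o}(\ell R_0^2)\Theta_{\rm e}(\ell R_9^2)+(-1)^{\epsilon_i}\Theta_{\rm e}(\ell R_0^2)\Theta_{\rm o}(\ell R_9^2)\Big].\tag{2.1}$$
Here $\Theta_{\rm e,o}(x)=\sum_k e^{-\pi k^2x}$, summed over even or odd $k$. This expression is the free energy of an ideal gas plus a vacuum energy, and the latter is positive for a tower of type 1.

The models contain $n_{\rm B}$ massless towers of type 0 and $n_{\rm F}$ massless towers of type 1. They also contain $\tilde n$ dark-matter towers of type 1. These have charges $\pm\alpha$, with momentum and winding $m_d=-n_d=\pm1$ along $X^d$, and mass
$$m=\sqrt2\,|p_L(\alpha)|=2\sinh\zeta,\qquad\zeta\ge0 .$$
For a factorized circle, $\zeta=|\ln R_d|$. In the toroidal models of Ref. [4],
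$$n_{\rm B}=8(248+d_{\rm en}),\qquad n_{\rm F}=8\times256,\qquad\tilde n=16,\tag{2.2}$$
where $d_{\rm en}$ counts the roots of a possible additional gauge factor.

### 2.2 Properties of the free energy

Poisson summation gives $2\sqrt x\,\Theta_{\rm e}=\vartheta_3$ and $2\sqrt x\,\Theta_{\rm o}=\vartheta_4$, with nome $e^{-\pi/4x}$. The series for $\vartheta_3$ and the product formula for $\vartheta_4$ then show that
$$\sqrt x\,\Theta_{\rm e}(x)\ \text{increases},\qquad\sqrt x\,\Theta_{\rm o}(x)\ \text{decreases},\tag{2.3}$$
both strictly, and both from the value $\frac12$ at $x=0$.

**Sign of the force.** By Eq. (2.3), $\Theta_{\rm o}/\Theta_{\rm e}$ is decreasing. For a tower of type 1, the bracket in Eq. (2.1) therefore has the sign of $R_9-R_0$ for every $\ell$. Hence
$$\operatorname{sign}\frac{\partial\mathcal F}{\partial m^2}=-\operatorname{sign}z\qquad\text{for all }m\ge0.\tag{2.4}$$
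The whole well turns into a bump exactly at $T=M$.

**Lattice sums.** For $p>2$, define
$$I_p^{\rm oe}=\sum\frac1{(u^2k_0^2+k_9^2)^{p/2}},\qquad J_p^{\rm oe}=\sum\frac{k_9^2}{(u^2k_0^2+k_9^2)^{p/2+1}},$$
with $k_0$ odd and $k_9$ even. Define $I_p^{\rm eo}$ and $J_p^{\rm eo}$ by exchanging the parities, and let $\varrho_p(z)=J^{\rm oe}_p/J^{\rm eo}_p$.

Writing the sums as integrals over $\ell$ and using Eq. (2.3), we see that $uJ_p^{\rm oe}$ decreases with $u$ while $uJ_p^{\rm eo}$ increases. Taking the limits $u\to0$ and $u\to\infty$ gives
$$\varrho_p(z)\ \text{decreases strictly from}\ \frac1{2^{p-1}-1}\ \text{to}\ 0.\tag{2.5}$$

Let $P=-\mathcal F$ and $P_9=-R_9\partial_{R_9}\mathcal F$ be the pressures, and set $\Delta=P-P_9$. Let $w$ be a Wilson line along $X^9$, which multiplies the term $k_9$ in Eq. (2.1) by $\cos2\pi k_9w$. For a massless tower, up to positive factors independent of its type,
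$$\frac{\partial\mathcal F}{\partial m^2}\propto I^{\rm oe}_{d-1}+(-1)^\epsilon I^{\rm eo}_{d-1},\qquad\frac{\partial^2\mathcal F}{\partial w^2}\propto J^{\rm oe}_{d-1}+(-1)^\epsilon J^{\rm eo}_{d-1},\qquad\Delta\propto J^{\rm oe}_{d+1}+(-1)^\epsilon J^{\rm eo}_{d+1}.\tag{2.6}$$
A mass multiplies each term of $\Delta$ by a factor between 0 and 1. For any $m$, we thus have
$$\Delta\ge c\,M^dJ^{\rm eo}_{d+1}\big[(n_{\rm F}+n_{\rm B})\varrho_{d+1}(z)-(n_{\rm F}-n_{\rm B}+\tilde n)\big].\tag{2.7}$$
At $m=\infty$, the same formula without $\tilde n$ is an equality.

**Condition on the spectrum.** We assume
$$n_{\rm F}>n_{\rm B},\qquad\frac{n_{\rm F}-n_{\rm B}+\tilde n}{n_{\rm F}+n_{\rm B}}<\varrho_{d+1}(\delta),\qquad\delta=\frac{\ln(1+\tilde n/n_{\rm F})}{d-1}.\tag{2.8}$$
At $m=\infty$, $\Delta$ then changes sign exactly once, at the point $z_c>0$ where $\varrho_{d+1}=(n_{\rm F}-n_{\rm B})/(n_{\rm F}+n_{\rm B})$.

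To check this condition, recall that $\sum'_{\mathbb Z^2}|k|^{-p}=4\zeta_{\rm R}(p/2)\beta(p/2)$, where $\zeta_{\rm R}$ is the Riemann function and the Dirichlet function satisfies $\beta<1$. The points with $k_0+k_9$ even form a square lattice of spacing $\sqrt2$. For $u\ge1$, it follows that
$$J_p^{\rm eo}\le I_p^{\rm eo}<2(1-2^{-p/2})\zeta_{\rm R}(p/2)<3.4,\ 2.21,\ 2.11\quad\text{for }p=3,\,5,\,6.\tag{2.9}$$
The four points $(\pm1,\pm2)$ give $J_p^{\rm oe}>16(u^2+4)^{-p/2-1}$. We obtain the following.

- For $d=4$, $\delta<\ln1.1$ and $\varrho_5(\ln1.1)>0.022>10/504$. So Eq. (2.8) holds for $d_{\rm en}=0,2,4,6$.
- For $d=5$, $\delta<\ln1.002$ and $\varrho_6(\ln1.002)>0.012>6/508$. So it holds for $d_{\rm en}=4,6$.

These are all the examples of Ref. [4] with $d\ge4$ and $n_{\rm F}>n_{\rm B}$.

### 2.3 An instability of the toroidal models and its removal

**The Wilson line along $X^9$.** In Ref. [4], the dark-matter towers have type 1 because $B_{d9}$ is fixed to an odd integer. On a torus, $B_{d9}$ is a modulus. It acts as a Wilson line $w$ on these towers and on no other light state. By Eqs. (2.5) and (2.6), its mass term at $\zeta=0$ is proportional to $\varrho_{d-1}(z)-1<0$. It is therefore tachyonic *at every temperature*. At $T=0$, such instabilities are known [9]. Temperature stabilizes $\zeta$, but it does not stabilize $B_{d9}$.

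Changing the spectrum does not solve the problem. We have $\partial_u(u^pI_p)=p\,u^{p-1}J_p$. At $u=0$, $u^pI_p^{\rm eo}$ vanishes and $u^pI_p^{\rm oe}$ is positive. Integrating and using Eq. (2.5) gives
$$I_p^{\rm oe}/I_p^{\rm eo}>J_p^{\rm oe}/J_p^{\rm eo}.$$
Consider any Cartan generator, and let $t_{\rm B}$ and $t_{\rm F}$ be the sums of the squared charges of the massless towers of types 0 and 1. Its Wilson lines along a small circle and along $X^9$ have mass terms proportional to
$$(t_{\rm F}+t_{\rm B})I^{\rm oe}_{d-1}-(t_{\rm F}-t_{\rm B})I^{\rm eo}_{d-1}\qquad\text{and}\qquad(t_{\rm F}+t_{\rm B})J^{\rm oe}_{d-1}-(t_{\rm F}-t_{\rm B})J^{\rm eo}_{d-1}.\tag{2.10}$$
When the first one reaches zero, the second is already strictly negative. The Wilson lines along $X^9$ must therefore be projected out.

**The orbifold.** We use a freely acting orbifold, a device employed for related purposes in Refs. [10, 11]. Take $d=4$ and the supersymmetric $E_8\times E_8$ string on $T^2\times T^4$, with coordinates $X^{4,5}$ and $X^{6,\dots,9}$. We divide by the $\mathbb Z_2\times\mathbb Z_2$ generated by
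$$h=(-1)^{F+\gamma+\gamma'+n_4}\times(\text{half-period shift of }X^9),\qquad g=(-1)^{m_5+n_5}\times(X^{6,\dots,9}\to-X^{6,\dots,9}).$$
Here $F$ is the fermion number, and $\gamma,\gamma'$ equal 1 on the spinor classes of the two $SO(16)$ factors. The generator $h$ alone yields the model of Ref. [4].

The twist vectors are $\mathbf v_h=(1,0,0)$ and $\mathbf v_g=(0,\frac12,-\frac12)$. With the norm $p_R^2-p_L^2$, the shifts of $\Gamma^{2,18}$ obey $\mathbf V_h^2=2$, $\mathbf V_g^2=\frac12$ and $\mathbf V_g\cdot\mathbf V_h=0$. The modular invariance conditions $2(\mathbf V_i\cdot\mathbf V_j-\mathbf v_i\cdot\mathbf v_j)\in2\mathbb Z$ [12] are thus satisfied.

The sectors twisted by $g$ and $gh$ each preserve half of the supercharges, and $h$ exchanges their fixed points in pairs. A massless twisted state needs $p_L=0$ and $p_R^2\le\frac32$, with $m_5,n_5\in\mathbb Z+\frac12$. For a factorized $T^2$ without Wilson lines, this requires $R_5^2\in\{\frac13,1,3\}$. We work near $R_5^2=2$, with generic moduli in the directions $6,7,8$. The twisted sectors then contribute only exponentially small terms.

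In the untwisted sector, $g$ exchanges opposite momenta along $X^9$. At zero momentum, it is traceless on both sets of left-moving ground states, $\mathbf 8_v$ and $\mathbf 8_s$. It therefore keeps exactly half of the bosons and half of the fermions at each level. Eq. (2.1) holds with
$$n_{\rm B}=4\times248,\qquad n_{\rm F}=4\times256,\qquad\tilde n=8,$$
and Eq. (2.8) is satisfied.

All Wilson lines of $\Gamma^{2,18}$ along $X^9$, including $B_{49}$, are odd under $g$ and disappear. The neutral moduli that remain are the dilaton, the axion and the coordinates of
$$\mathcal G\times\frac{SO(4,4)}{SO(4)\times SO(4)},\qquad\mathcal G=\frac{SO(2,18)}{SO(2)\times SO(18)}.$$
There are 54 of them. The free energy depends on the second factor only through $R_9$. It depends on $\mathcal G$ through the masses $\sqrt2|p_L(q)|$, where $q$ is $\pm\alpha$ or a root of $E_8\times E_8$.

**The $SO(16)^2$ Wilson lines.** These have $t_{\rm B}:t_{\rm F}=28:32$. Their mass term is therefore proportional to $60I_3^{\rm oe}-4I_3^{\rm eo}$. For $u\le1$, it is positive by Eq. (2.4). For $1\le u\le2$, it is positive because $I_3^{\rm oe}>2/u^3\ge\frac14$ and $I_3^{\rm eo}<3.4$.

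The attractor lies in this range. At $u=2$, we have $J_5^{\rm eo}>2$ and
$$J_5^{\rm oe}\le2^{-5}\sum_{jk\ne0}\frac{j^2}{(j^2+k^2)^{7/2}}=2^{-6}\sum_{jk\ne0}\frac1{(j^2+k^2)^{5/2}}<\frac{\zeta_{\rm R}(5/2)-1}{16}<0.022 .$$
Since $\varrho_5(z_c)=1/63$, we conclude that
$$1.1<e^{z_c}<2.\tag{2.11}$$
The $SO(16)^2$ Wilson lines are thus massive both in the high-temperature phase and at the attractor.

## 3 Dynamical destabilization

### 3.1 Equations of motion and thermodynamics

Let $e^\lambda$ be the string-frame scale factor and $\phi$ the dilaton. Set $\eta=\ln R_9$ and $\tau=(d-1)\lambda-2\phi$. The comoving entropy $S$ is conserved. With lapse $n$, the equations of Ref. [4] follow from [7]
$$L=\frac{e^\tau}{2n}\big(-\dot\tau^2+(d-1)\dot\lambda^2+\dot\eta^2+\dots\big)-nE .$$
The ellipsis stands for the other moduli. The comoving energy $E$ is taken at fixed $S$, so its derivatives are those of $e^{(d-1)\lambda}\mathcal F$ at fixed $T$. We choose $n=e^\tau$, and dots refer to this time.

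Introduce
$$\Lambda=\frac{(d-1)\lambda+\eta}d,\qquad y=\lambda-\eta,\qquad\theta=\frac{\tau-\Lambda}{2\kappa},\qquad\Phi_\perp=\frac{2\phi+\eta}{\sqrt{d-1}},$$
together with the constants
$$\kappa=\frac12\sqrt{\frac{d-1}d},\qquad b=\frac1{\sqrt{d(d-1)}}.$$
They satisfy $\kappa/b=(d-1)/2>1$ and $\kappa b=1/(2d)$. The radius is given by
$$\eta=b\theta+\frac{\Phi_\perp}{\sqrt{d-1}}-4\kappa^2y.\tag{3.1}$$
Dimensional analysis gives $E=e^{-\Lambda}U(y,\mu)$, where $\mu$ stands for the rescaled masses $R_9m_i$.

In the orbifold, the $SO(4,4)$ coset consists of $\eta$, a point $\sigma$ of the $SO(3,3)$ coset, and six periodic fields. The latter have kinetic term $e^{-2\eta}\dot\chi^T\mathcal M(\sigma)\dot\chi$, where $\mathcal M$ is the generalized metric of $T^3$. Eliminating them in favor of their conserved momenta produces a potential proportional to $e^{2\eta}p_\chi^T\mathcal M^{-1}p_\chi$. The axion is dual to a constant three-form flux, which adds a term proportional to $e^{-4\phi}=e^{2\eta-2\sqrt3\Phi_\perp}$. The sum is $e^{2\eta}V(\sigma,\Phi_\perp)$, with $V\ge0$ and $|\nabla V|\le CV$.

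Let $x$ collect $2\kappa y$, $\Phi_\perp$, $\sigma$ and the point of $\mathcal G$, with the product metric. The equations of motion are
$$\ddot\theta=\partial_\theta W,\qquad\nabla_{\dot x}\dot x=-\nabla W,\qquad\dot\theta^2=|\dot x|^2+2W,\qquad W=e^{2\kappa\theta}U+e^{2\eta}V.\tag{3.2}$$
The system of Ref. [4] is the case where $\mathcal G$ is the line $\ln R_d$, $\sigma$ is absent and $V=0$. The universe expands in the Einstein frame when $\dot\theta>0$.

We denote $\theta$-derivatives by primes and define
$$v=x',\qquad\mathcal E=e^{-\kappa\theta}\dot\theta,\qquad\omega=2e^{2\eta}V/\dot\theta^2 .$$
The constraint becomes
$$\mathcal E^2(1-|v|^2-\omega)=2U.\tag{3.3}$$
Any function $f(x)$ obeys
$$(\mathcal Ef')'+\kappa\,\mathcal Ef'=e^{-2\kappa\theta}\ddot f/\mathcal E.\tag{3.4}$$
Suppose that $\mathcal E$ stays between positive constants and that the right-hand side is integrable. Then $f'\to0$ and
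$$\int_{\theta_0}^\infty|f'|\,d\theta\le C\Big(|f'(\theta_0)|+\int_{\theta_0}^\infty e^{-2\kappa\theta}|\ddot f|\,d\theta\Big).\tag{3.5}$$
The same holds for the velocity along any factor of the target space, with $\ddot f$ replaced by the covariant acceleration. For $f=y$, Eq. (3.4) reads
$$(\mathcal Ey')'+\kappa\,\mathcal Ey'=\frac{D(y,\mu)}{\mathcal E}+\mathcal E\omega,\qquad D=e^{\Lambda+(d-1)\lambda}\Delta.\tag{3.6}$$

**Temperature and energy.** Until Sec. 3.4, we set the $SO(16)^2$ Wilson lines to zero, so that $\mu=R_9m$. In the orbifold, this restricts $\mathcal G$ to the submanifold $\mathcal G_0=SO(2,2)/(SO(2)\times SO(2))$. The restriction is consistent, because $\mathcal G_0$ is the fixed locus of the reflection of the gauge lattice.

Let $z_\infty(y)$ be the value of $z$ at $\mu=\infty$. It increases from $-\infty$ to $+\infty$. The entropy density $s$ of a mode, divided by $T^{d-1}$, is a decreasing function of its mass over $T$. At given $T$, the dark-matter towers therefore increase the total entropy by a factor between 1 and $1+\tilde n/n_{\rm F}$. Since $s/T^{d-1}$ increases with $T$,
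$$z_\infty(y)\le z(y,\mu)\le z_\infty(y)+\delta .$$
Eqs. (2.7) and (2.8) then provide a value $y_1$ such that
$$z_\infty(y_1)>0,\qquad D(y,\mu)>0\quad\text{for all }y\le y_1\text{ and }\mu\in[0,\infty].\tag{3.7}$$

The vacuum energy alone gives $U\ge c\,e^{(d^2-1)y/d}$. At fixed $\Lambda$ and $m$, we have $\partial_yU=-4\kappa^2D$, which is negative for $y\le y_1$. Hence $U$ has a positive lower bound, and it diverges as $y\to+\infty$ uniformly in $\mu$. Moreover, $U(y,\infty)$ has a strict global minimum $U_c$, at the point $y_c$ where $z_\infty=z_c$.

### 3.2 A monotonic function

At fixed $x$, the variable $\mu$ grows like $e^{b\theta}$, so a shift of $\theta$ is not a scaling symmetry. We compensate for this with a flow on $\mathcal G$ that rescales the masses.

Along a geodesic of $\mathcal G$, in a parallel frame, every charge vector obeys $\dot p_L=\xi p_R$ and $\dot p_R=\xi^Tp_L$. The matrix $\xi$ is constant, and the squared speed is $|\xi|^2=\operatorname{tr}\xi\xi^T$. Choose $k$ charge vectors that are orthonormal for $p_R^2-p_L^2$. Arrange their left and right components in the columns of matrices $Y_L$ and $Y_R$, and define
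$$\psi=\tfrac12\ln\det\Gamma,\qquad\Gamma=Y_R^TY_R=1+Y_L^TY_L.\tag{3.8}$$
Let $t=Y_L\Gamma^{-1/2}$ and $o=Y_R\Gamma^{-1/2}$. The columns of $o$ are orthonormal. Differentiating once and twice gives
$$\nabla\psi=t\,o^T,\qquad\operatorname{Hess}\psi(\xi,\xi)=|\xi^Tt|^2+|\xi o|^2-\tfrac12|t^T\xi o+o^T\xi^Tt|^2.\tag{3.9}$$
Along $\nabla\psi$, the variation of $Y_L$ is $t\,o^TY_R=Y_L$. Thus *the gradient of $\psi$ dilates the masses of all charges in the span of the $k$ vectors*.

If these are the only masses on which $U$ depends, then $\partial_\theta U=b\,\nabla\psi\cdot\nabla U$. The forces cancel in the combination
$$\ddot\theta+b\ddot\psi=2\kappa e^{2\kappa\theta}U+2b\,e^{2\eta}V+b\operatorname{Hess}\psi(\dot x,\dot x).$$
We therefore define
$$Q=e^{-\kappa\theta+\kappa b\psi}(\dot\theta+b\dot\psi)=e^{\kappa b\psi}\,\mathcal E\,(1+b\psi').\tag{3.10}$$
Using the constraint in Eq. (3.2), we obtain the exact identity
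$$Q'=-e^{\kappa b\psi}\,\mathcal E\,\Big[\kappa|v|^2-b\operatorname{Hess}\psi(v,v)-\kappa b^2\psi'^2+(\kappa-b)\omega\Big].\tag{3.11}$$

For the single vector $\alpha/\sqrt2$, we have $\psi=\ln\cosh\zeta$ and $|t|=\tanh\zeta$. With the first axes chosen along $t$ and $o$, we get $\dot\zeta=\xi_{11}$ and
$$\operatorname{Hess}\psi=(1-|t|^2)\,\xi_{11}^2+|t|^2\sum_{j>1}\xi_{1j}^2+\sum_{i>1}\xi_{i1}^2.\tag{3.12}$$
Both $\psi$ and $\zeta$ are therefore convex, and $\operatorname{Hess}\psi+\kappa b\,\dot\psi^2\le|\xi|^2$. As a result,
$$Q'\le-\frac{\kappa-b}{1+b}\,Q\,\big(|v|^2+\omega\big).\tag{3.13}$$
This holds for either sign of $z$ and for any velocities.

The function $Q$ also controls the energy. We have $|\psi'|\le|t||v|$, $(1-b|t||v|)^2\ge(1-b^2|t|^2)(1-|v|^2)$ and $e^{2\kappa b\psi}\ge1+\kappa b|t|^2$. Together with $\kappa-b\ge\kappa b^2$, these give
$$Q^2\ge2U\,(1+\kappa b|t|^2)(1-b^2|t|^2)\ge2U.\tag{3.14}$$

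### 3.3 Phase transition and mass generation

**Result 1.** *Assume Eq. (2.8). Consider Eqs. (3.2) for the system of Ref. [4], or for the orbifold on $\mathcal G_0$. For all expanding initial conditions outside a set of Lebesgue measure zero, the solution exists for $\theta\to\infty$ and*
$$z\to z_c>0,\qquad\zeta\to\zeta_\infty>0,\qquad\Phi_\perp\to\text{const},\qquad\frac mT\sim C\,a^{\frac{d-2}{d-1}},\tag{3.15}$$
*where $a$ is the Einstein-frame scale factor.*

**Uniform bounds.** Since $U$ has a positive lower bound, so has $\mathcal E$, and $|v|<1$. Eqs. (3.10), (3.13) and (3.14) then bound $\mathcal E$, $\zeta$, $U$ and $y$ from above. They also keep $Q$ away from zero. The solution therefore exists for all larger $\theta$, and
$$\int^\infty\big(|v|^2+\omega\big)\,d\theta<\infty.\tag{3.16}$$

The thermal forces cancel in $f=\Phi_\perp-\psi/\sqrt{d-1}$, leaving $e^{-2\kappa\theta}\ddot f=O(|v|^2+\omega)$. By Eq. (3.5), $f$ converges, so $\Phi_\perp$ is bounded. The force on $\sigma$ is $O(\omega)$, so $\sigma$ converges too.

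Next, $\dot y$ increases whenever $y\le y_1$. During such a period, beginning at $\theta_a$, we have $y'\ge-Ce^{-\kappa(\theta-\theta_a)}$. Hence $y$ is also bounded from below. Eq. (3.1) now gives
$$ce^{b\theta}\le R_9\le Ce^{b\theta},\qquad\omega=O\big(e^{-2(\kappa-b)\theta}\big).\tag{3.17}$$

**The temperature falls below $M$.** The function $\mathcal Ey'$ is square integrable, and by Eq. (3.6) its derivative is bounded. It therefore tends to zero. Integrating Eq. (3.6) over a unit interval yields
$$\int_\theta^{\theta+1}\frac D{\mathcal E}\,d\theta\longrightarrow0.\tag{3.18}$$
Suppose that $\liminf y<y_1$. Since $y'\to0$, there would be arbitrarily late unit intervals on which $y\le y_1$. On these, $D\ge c$ by Eq. (3.7) and compactness, which contradicts Eq. (3.18). Thus $\liminf y\ge y_1$. From some time $\theta_1$ on, $z$ is bounded below by a positive constant, whatever the value of $\mu$.

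**The modulus leaves the origin.** For $\theta\ge\theta_1$, Eqs. (2.4) and (3.12) give
$$\ddot\psi=\operatorname{Hess}\psi(\dot x,\dot x)-e^{2\kappa\theta}\mu\,\partial_\mu U\ge0 .$$
So $\psi$ is eventually monotonic. Being bounded, it converges, and $\zeta\to\zeta_\infty$.

If $\zeta_\infty>0$, then $\mu\ge ce^{b\theta}$. The dark-matter contributions to $U$ and to its derivatives are then $O(\exp(-ce^{b\theta}))$, an order that we denote by $O_\infty$. By Eq. (3.5), $\Phi_\perp$ and the point of $\mathcal G$ converge, and $v\to0$. Eq. (3.18) shows that every limit point of $y$ is a zero of $D(y,\infty)$. Hence $y\to y_c$ and $z\to z_c$. Finally, $\ln a=(2\kappa\theta-y/d)/(d-2)$ and $m/T=2\pi e^zR_9m$, which gives Eq. (3.15).

**The remaining solutions are exceptional.** Suppose that $\zeta_\infty=0$. Convexity then forces $\dot\psi\le0$ for all $\theta\ge\theta_1$. Either $\zeta$ vanishes identically at late times, or $\zeta>0$ with $\dot\zeta\le0$ and $\ddot\zeta\ge0$.

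In the second case, $|\dot\zeta|$ is bounded, so $\zeta\le Ce^{-\kappa\theta}$. As $\kappa>b$, this implies $\mu\to0$. Eq. (2.4) then gives
$$\ddot\zeta\ge c_1e^{2(\kappa+b)\theta}\zeta$$
at late times, for some $c_1>0$. The non-negative quantity $\nu=-\dot\zeta/\zeta$ obeys $\dot\nu\le\nu^2-c_1e^{2(\kappa+b)\theta}$. If $\nu^2$ ever fell below $\frac12c_1e^{2(\kappa+b)\theta}$, it would stay below this value until $\nu$ turned negative, which is impossible. Therefore $-\zeta'/\zeta\ge ce^{b\theta}$.

In both cases, $\zeta=O_\infty$. The force on $\mathcal G$ is then integrable, and $x$ stays bounded. Each exceptional solution thus belongs to one of the countably many sets on which, for all $\theta\ge j$,
$$x\in\text{ball of radius }j,\qquad|\dot x|\le je^{\kappa\theta},\qquad\zeta\le\exp(-e^{b\theta}/j).$$
With $\theta$ as time, the flow is generated by the Hamiltonian $\sqrt{|p|^2+2W}$, where $p=\dot x$. It therefore preserves phase-space volume. At time $\theta$, the $j$-th set has volume at most
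$$C_j\,e^{\kappa\theta\dim x}\exp(-e^{b\theta}/j),$$
which tends to zero. Each set thus has measure zero, for every value of $S$ and of the conserved momenta. This proves Result 1.

### 3.4 Stability when all moduli are dynamical

We now release the 32 remaining Wilson lines of the orbifold.

**Result 2.** *Take any solution on $\mathcal G_0$ that obeys Eq. (3.15). Its initial data have a neighborhood, in the phase space of all 54 neutral moduli, on which Eq. (3.15) still holds. On this neighborhood, the masses of the $SO(16)^2$ gauge bosons, divided by $T$, tend to zero.*

We use Eq. (3.8) with an orthonormal basis of the gauge lattice, so that $k=16$. The matrix $Y_L$ now contains the Wilson lines. Set $\mu_w=R_9Y_L$, and let $U_*(y,\mu_w)$ be the function $U$ without the dark-matter towers. It is twice differentiable, since its first non-analytic terms are cubic in the masses. Near $(y_c,0)$, Eqs. (2.10) and (2.11) give
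$$\mu_w\cdot\partial_{\mu_w}U_*\ge c\,|\mu_w|^2.\tag{3.19}$$
Hence $(y_c,0)$ is a strict local minimum of $U_*$, with value $U_c$.

**Trapping.** Choose a small closed ball $\mathcal B$ around $(y_c,0)$, on whose boundary $U_*>U_c$. Choose also a compact neighborhood $\mathcal K$ of the limiting values of $\Phi_\perp$, $\sigma$ and the point of $\mathcal G_0$, on which $m$ is bounded away from zero.

As long as a solution stays in $\mathcal B\times\mathcal K$, we have $Y_L=O(e^{-b\theta})$, and $U-U_*$ and its derivatives are $O_\infty$. Eq. (3.9) gives $|\nabla\psi|\le|Y_L|$ and $\operatorname{Hess}\psi\le(1+|Y_L|^2)|\xi|^2$. At late times, Eqs. (3.3) and (3.11) therefore imply
$$Q^2(1-|v|^2-\omega)=2U_*+O(e^{-b\theta}),\qquad Q'\le-c\big(|v|^2+\omega\big)+O_\infty.\tag{3.20}$$

On the reference solution, $Q^2\to2U_c$. Given $\varepsilon>0$, choose a late time $\theta_*$. By continuous dependence on the initial data, all nearby solutions are then within $\varepsilon$ of the limit point and have $Q^2\le2U_c+\varepsilon$. For $\theta_*$ large enough, Eq. (3.20) gives, until the first exit from $\mathcal B\times\mathcal K$,
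$$U_*-U_c\le C\varepsilon,\qquad|v|^2\le C\varepsilon,\qquad\int_{\theta_*}\big(|v|^2+\omega\big)\,d\theta\le C\varepsilon.\tag{3.21}$$
The constant $C$ does not depend on $\theta_*$. For small $\varepsilon$, the solution cannot reach the boundary of $\mathcal B$.

It cannot leave $\mathcal K$ either. Eq. (3.5), applied as before to $\sigma$ and to $\Phi_\perp-\psi/\sqrt3$, bounds their displacements by $C\sqrt\varepsilon$.

To control the motion along $\mathcal G_0$, note that the group $SO(2,2)$ fixes the gauge lattice and leaves $U_*$ invariant. Its Noether charges $\mathcal J$ thus satisfy $\mathcal J'=O_\infty$. Extend local coordinates $f$ on $\mathcal G_0$ to functions that are even under $Y_L\to-Y_L$. On $\mathcal G_0$, their gradients are tangent to $\mathcal G_0$, and so are combinations of the $SO(2,2)$ Killing vectors. Hence
$$|f'|\le C\big(e^{-\kappa\theta}|\mathcal J|+|Y_L|\big)\le C\big(\sqrt\varepsilon\,e^{-\kappa(\theta-\theta_*)}+e^{-b\theta}\big).$$
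The integral of the right-hand side is small. The solution therefore stays in $\mathcal B\times\mathcal K$ forever, the flat moduli converge, and $\zeta_\infty>0$.

**Convergence.** For $f=\psi$, Eq. (3.4) reads
$$(\mathcal E\psi')'+\kappa\,\mathcal E\psi'=\mathcal E\operatorname{Hess}\psi(v,v)-\frac{\mu_w\cdot\partial_{\mu_w}U_*}{\mathcal E}+O_\infty .$$
We have $\psi'=O(e^{-b\theta})$, and the Hessian term is integrable. Eq. (3.19) then gives $\int|\mu_w|^2d\theta<\infty$.

The average of $|\mu_w|$ over unit intervals thus tends to zero, and Eq. (3.18) again yields $y\to y_c$. There is also a sequence of times along which $|v|^2+\omega+|\mu_w|^2\to0$, so that $Q^2\to2U_c$ along this sequence. Since $Q$ is monotonic up to an integrable error, $Q^2\to2U_c$. The first relation in Eq. (3.20) then forces $v\to0$ and $\mu_w\to0$. This proves Result 2.

**Domain of validity.** Result 1 concerns the free energy (2.1). It describes the string theory as long as the coupling is weak, $R_0$ and $R_9$ are large, and no other state becomes light. These conditions can be maintained for the entire evolution.

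The bounds on $\zeta$, on $y$ and on the displacement of $\Phi_\perp$ obtained in Sec. 3.3 do not depend on the initial value of $R_9$, when the initial $y$, $\mu$, $v$ and $\omega$ are fixed. A large initial $R_9$ and a small initial coupling therefore keep the radii large and the coupling weak at all times. If only $R_4$ and $R_9$ vary among the internal moduli, with $R_5^2=2$, no further state becomes light. Almost all such solutions obey Eq. (3.15), including those that start at $T>M$ inside the well. The proof of Result 2 shows that the neighbors of these solutions remain uniformly close to them in $\mathcal G$ and $\sigma$. The complete transition thus takes place on an open set of initial conditions within the regime of validity.

## 4 Relic density evolution

So far, the dark matter has been in thermal equilibrium. Once it freezes out, its particles pull the modulus back towards $\zeta=0$. This force is familiar from moduli trapping [13] and was considered in the field-theory model of Ref. [6]. Related back-reactions of populated towers are studied in Ref. [14]. The function $Q$ bounds its effect without any knowledge of the cross sections.

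We return to the setting of Sec. 3.3 and allow arbitrary dark-matter occupation numbers $N_j$. Their energy is
$$E_{\rm DM}=\sum_jN_j\sqrt{m^2+\vec k_j^{\,2}e^{-2\lambda}+n_j^2e^{-2\eta}},$$
where $\vec k_j$ and $n_j$ are the comoving and Kaluza-Klein momenta. We assume that, after freeze-out, collisions conserve energy and do not lower the entropy of the bath.

The forces are the derivatives of the energy at fixed $N_j$. Since $e^\Lambda E_{\rm DM}$ depends only on $y$ and $\mu$, the derivation of Eqs. (3.13) and (3.14) is unchanged. Thus $U\le Q_{\rm f}^2/2$ at all later times, where the index f refers to freeze-out.

Let $U_c$ be evaluated with the bath entropy at freeze-out. The bath, including its vacuum energy, contributes at least $U_c$ to $U$. The vacuum energy of the dark-matter towers is positive. We obtain the following bound.

**Result 3.** *At all times after freeze-out,*
$$\frac{\rho_{\rm DM}}{\rho_{\rm bath}}\le\frac{Q_{\rm f}^2}{2U_c}-1=\left[(\cosh\zeta)^{1/d}\,\frac{(1+b\psi')^2}{1-|v|^2-\omega}\,\frac U{U_c}\right]_{\rm f}-1.\tag{4.1}$$
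*The ratio $M/T$ remains bounded. So does $m/T$, if a non-zero comoving number of particles survives.*

For the last two statements, the bound on $U$ bounds $y$ from above, and hence $z$. The bath entropy satisfies
$$S\le C\big[(Te^\Lambda)^{d-1}e^{(d-1)y/d}+(Te^\Lambda)^d\big],$$
so that $T\ge ce^{-\Lambda}$. On the other hand, $m\sum_jN_j\le E_{\rm DM}\le Ce^{-\Lambda}$, which bounds $m/T$.

Suppose that freeze-out occurs near the attractor, with a small relic fraction and $\zeta\ll1$. Every factor in the bracket of Eq. (4.1) is then close to 1. For instance, the first one is approximately $1+\zeta^2/8$ in four dimensions. The relic stays subdominant forever. The hierarchy $M\gg T$, suggested by the preliminary numerical analysis mentioned in Ref. [4], is not generated.

## 5 Conclusions and perspectives

We have shown that the mass generation proposed in Ref. [4] is a global property of its equations of motion. For almost every expanding initial condition, the temperature ends up below $M$, the order parameter condenses, and $m/T$ grows as a power of the scale factor for as long as equilibrium holds. The toroidal realizations are spoiled by the Wilson line along the Scherk-Schwarz circle. The orbifold of Sec. 2.3 removes this modulus and realizes the transition with no neutral modulus held fixed.

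Our analysis has limits. It treats the moduli as homogeneous classical fields, so it ignores the defects and the particle production that may accompany the transition. It does not cover $d=3$, where $\kappa=b$, or the borderline spectra with $n_{\rm F}=n_{\rm B}$. In the directions of the $SO(16)^2$ Wilson lines, we have established an open basin of attraction, not a global one. Like the models of Ref. [4], the orbifold does not contain the Standard Model.

Finally, Result 3 shows that generating the mass does not by itself lead to a matter-dominated era. The order parameter must also be held in place after freeze-out. A tree-level potential does this in Ref. [6]. Whether a second enhanced-symmetry point with extra massless bosons can do it in string theory remains open.
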